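\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ii}{^{-1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\So}{S_{\mathrm{odd}}}
\newcommand{\Se}{S_{\mathrm{even}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Isom}{Isom}

\title[Sharp rank and dimension for ascending chains]{Ascending chains in hyperbolic groups and closed hyperbolic manifolds: the sharp rank and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

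\begin{document}

\begin{abstract}
Bering and Lazarovich showed that ascending chains of free subgroups of constant rank stabilize in closed hyperbolic 3-manifold groups. This was later extended to bounded rank chains of locally quasiconvex subgroups of torsion-free hyperbolic groups. We prove that a chain of torsion-free quasiconvex subgroups of rank $r$ in a hyperbolic group stabilizes as soon as their subgroups of rank less than $r$ are quasiconvex. We then show that this is optimal for every $r\ge3$. In particular, a hyperbolic group can contain a proper ascending chain of quasiconvex subgroups of rank three. Finally, for every $n\ge4$ we construct a closed hyperbolic $n$-manifold whose fundamental group contains a proper ascending chain of free subgroups of constant rank.
\end{abstract}

\maketitle

\section{Introduction}

How much geometry is needed to force an ascending chain of subgroups of bounded rank to stabilize? Here the \emph{rank} of a group is the least size of a generating set. Every such chain stabilizes in a free group, by Takahasi~\cite{takahasi} and Higman~\cite{higman}, and in a limit group, by Shusterman~\cite{shusterman}. Bering and Lazarovich~\cite[Theorem 1.1]{BL} proved that chains of free subgroups of constant rank stabilize in the fundamental group of a closed hyperbolic 3-manifold.

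Hyperbolicity alone is not enough. If $H$ is a proper subgroup of $gHg\ii$, then the conjugates $g^iHg^{-i}$ form a proper ascending chain, and this happens in hyperbolic ascending HNN extensions of free groups. Kohav and Lazarovich~\cite{KL} showed that in a hyperbolic group, chains of \emph{free quasiconvex} subgroups of constant rank stabilize. Bering, Heikamp, Kohav, Lazarovich, and Munro~\cite{BHKLM} proved stabilization for all bounded rank chains in compact 3-manifold groups. They also proved it for bounded rank chains of \emph{locally quasiconvex} subgroups of torsion-free hyperbolic groups, together with a toral relatively hyperbolic version. Kapovich~\cite{kapovich} has a related result for generic groups.

Our first theorem replaces local quasiconvexity by a condition on subgroups of smaller rank.

\begin{theorem}\label{thm:positive}
Let $H_1\le H_2\le\cdots$ be torsion-free subgroups of rank at most $r$ in a hyperbolic group $G$. Suppose that every subgroup of $\bigcup_iH_i$ of rank less than $r$ is quasiconvex in $G$. Then the $H_i$ lie in finitely many conjugacy classes.

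Consequently, either the chain stabilizes or some $H_i$ is conjugate to a proper subgroup of itself. If the $H_i$ are quasiconvex, then the chain stabilizes.
\end{theorem}

Finitely generated free subgroups of closed hyperbolic 3-manifold groups are quasiconvex, by tameness and the covering theorem~\cite{agol-tame,CG,canary}. So Theorem~\ref{thm:positive} contains \cite[Theorem 1.1]{BL}, as well as the chain conditions for hyperbolic groups in \cite{KL,BHKLM}. For $r=2$ its quasiconvexity hypothesis always holds; for non-free subgroups this case goes back to Delzant~\cite{delzant}.

One would like to drop the hypothesis on smaller subgroups, and conclude that every bounded rank chain of quasiconvex subgroups of a hyperbolic group stabilizes. Ascending HNN extensions are no obstacle to this, since a quasiconvex subgroup is never conjugate to a proper subgroup of itself. Nevertheless the statement is false, and the hypothesis cannot be relaxed by even one generator.

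\begin{theorem}\label{thm:quasiconvex}
For every $r\ge3$ there is a torsion-free, finitely presented $C'(1/6)$ group in which every subgroup of rank at most $r-2$ is quasiconvex, and which contains a proper ascending chain of quasiconvex subgroups of rank $r$.
\end{theorem}

The proof is a variant of the Rips construction~\cite{rips}. The relators force the coset graph of a subgroup to carry out a computation: given a cycle of length $2^n$ with an antipodal chord, it builds cycles of lengths $2^{n-1},\dots,2,1$ and then stops. The input needs only $r$ generators, and the fact that the computation stops gives quasiconvexity.

One would also like the theorem of Bering and Lazarovich to hold in every dimension. It fails at the first opportunity.

\begin{theorem}\label{thm:manifold}
For every $n\ge4$ there are a closed hyperbolic $n$-manifold $M$, a finitely generated free subgroup $F\le\pi_1(M)$, and an element $g\in\pi_1(M)$ such that $F$ is a proper subgroup of $gFg\ii$. In particular, $\pi_1(M)$ contains a proper ascending chain of free subgroups of constant rank.
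\end{theorem}

Non-elementary, torsion-free, finitely generated discrete subgroups of $\Isom^+(\bbH^3)$ admit no such proper conjugation, by Ohshika and Potyagailo~\cite{OP} and tameness. The recent preprint~\cite{proper} finds a free subgroup with proper conjugation inside a real hyperbolic convex cocompact group, starting from an iterated HNN extension. The point of Theorem~\ref{thm:manifold} is to obtain a cocompact lattice and the least possible dimension. Our example lies in an explicit right-angled Coxeter group on 44 generators.

Together with \cite{BL}, these theorems locate both thresholds.

\begin{corollary}
Let $r\ge1$ and $n\ge2$.
\begin{enumerate}
\item Ascending chains of quasiconvex subgroups of rank at most $r$ stabilize in all torsion-free hyperbolic groups if and only if $r\le2$.
\item Ascending chains of free subgroups of constant rank stabilize in all closed hyperbolic $n$-manifold groups if and only if $n\le3$.
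\end{enumerate}
\end{corollary}

We do not treat chains with torsion or the relatively hyperbolic setting of \cite{BHKLM}, and we have not tried to minimize the rank of $F$ in Theorem~\ref{thm:manifold}.

\section{Avoiding subgroups of smaller rank}

Throughout this section $G$ is a hyperbolic group with word length $|\cdot|$. We write $(x|y)$ for the Gromov product at the identity, and fix $\delta$ such that $(x|z)\ge\min\{(x|y),(y|z)\}-\delta$ for all $x,y,z$. The first lemma is well known.

\begin{lemma}\label{lem:no-compression}
A quasiconvex subgroup $H\le G$ is not conjugate to a proper subgroup of itself.
\end{lemma}

\begin{proof}
Suppose that $H$ is a proper subgroup of $gHg\ii$. Then $H$ is infinite, the cosets $g^jH$ for $j\ge0$ are distinct, and every $g^jHg^{-j}$ contains $H$. This contradicts the finite height of quasiconvex subgroups~\cite{GMRS}.
\end{proof}

The next argument follows the method of Kapovich and Weidmann~\cite{KW}, in the language of minimal carrier graphs. The shortening moves are those used for locally quasiconvex subgroups in \cite{KL,LM}; see also \cite{WW}. The additional observation is that quasiconvexity is only ever needed below rank $r$.

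A \emph{carrier} is a finite connected graph with a finitely generated subgroup $Q_v\le G$ at each vertex $v$ and a label $g_e\in G$ on each oriented edge $e$, where $g_{\bar e}=g_e\ii$. Regard it as a graph of groups with trivial edge groups. Multiplying labels and vertex elements along loops defines a homomorphism from its fundamental group to $G$, and the carrier \emph{carries} each conjugate of the image. Its \emph{length} is the sum of $|g_e|$ over unoriented edges. Its \emph{type} is $(\beta;Q_1,\dots,Q_k)$, where $\beta$ is the first Betti number and the $Q_j$ are the non-trivial vertex groups.

\begin{lemma}\label{lem:finiteness}
Let $r\ge1$, and let $U\le G$ be a torsion-free subgroup all of whose subgroups of rank less than $r$ are quasiconvex. Suppose $A\le U$ is finitely generated and lies in no subgroup of $U$ of rank less than $r$. Then the subgroups $H$ with $A\le H\le U$ and $\rk(H)\le r$ lie in finitely many conjugacy classes.
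\end{lemma}

\begin{proof}
Suppose $H_1,H_2,\dots$ are pairwise non-conjugate subgroups of this kind. Consider the types with $\beta+\sum_j\rk(Q_j)\le r$ whose carriers carry infinitely many $H_i$. Roses with $r$ petals give one such type. Choose one with $(\beta,k)$ lexicographically least, and discard the other indices. Since the $H_i$ are non-conjugate, $(\beta,k)\ne(0,1)$. Hence each $Q_j$ has rank less than $r$. It is conjugate into $U$, so it is quasiconvex.

For each $i$ take a carrier of $H_i$ of this type and of least length. After pruning trivial vertices of valence one and suppressing those of valence two, only finitely many graphs occur. Pass to a subsequence on which the graph and the vertex groups are constant, and on which each label is either constant or has length tending to infinity.

An edge $e$ with constant label is not a loop, since otherwise we could absorb $g_e$ into the vertex group and lower $\beta$. Nor does it join two non-trivial vertices $v$ and $v'$, since we could merge them into a vertex with group $\gen{Q_v,g_eQ_{v'}g_e\ii}$ and lower $k$. So we may orient $e$ towards a trivial vertex $v'$ and contract it, multiplying the labels of the edges leaving $v'$ on the left by $g_e$. Repeating this, we obtain carriers $\Delta_i$ of the same type in which every label has length tending to infinity. The length of $\Delta_i$ exceeds the minimum by $O(1)$. Here and below, constants are independent of $i$.

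\begin{claim}\label{claim:cancellation}
There is a constant $K$ with the following property. If $e$ and $f$ are edges of $\Delta_i$ with origin $v$, if $q\in Q_v$, and if $e\ne f$ or $q\ne1$, then
\[ |g_e\ii qg_f|\ge|g_e|+|q|+|g_f|-K. \]
\end{claim}

\begin{proof}[Proof of claim]
\renewcommand{\qedsymbol}{$\lozenge$}
Replacing $g_e$ by any element of $Q_vg_e$ gives another carrier of $H_i$ of the same type, so $d(g_e,Q_v)\ge|g_e|-O(1)$. The point of $[1,g_e]$ at distance $(q|g_e)$ from $1$ is uniformly close to $[1,q]$, and hence to $Q_v$. Therefore there is $K_1$ such that
\begin{equation}\label{eq:projection}
(q|g_e)\le K_1\quad\text{for all $q\in Q_v$ and all $e$ with origin $v$.}
\end{equation}
Applying this to $q\ii$ and $f$ gives $|qg_f|\ge|q|+|g_f|-2K_1$ and $(q|qg_f)\ge|q|-K_1$. It remains to bound $(g_e|qg_f)$. If $|q|>2K_1+\delta$, then hyperbolicity and \eqref{eq:projection} give $(g_e|qg_f)\le K_1+\delta$. So if the claim fails, there is a subsequence on which $e$, $f$, and $q$ are fixed and $(g_e|qg_f)\to\infty$.

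Suppose $e=f$. A subsequence of the labels $g_e$ converges to a point of $\partial G$ fixed by $q$. Since $q$ has infinite order, this point is $q^{\pm\infty}$, contradicting \eqref{eq:projection}.

Suppose $e\ne f$. Choose a vertex $p$ of $[1,g_e]$ with $|p|\le(g_e|qg_f)/3$ and $|p|\to\infty$. Attach an edge labelled $p$ from $v$ to a new trivial vertex. Move the origins of $e$ and $f$ to that vertex, multiplying their labels on the left by $p\ii$ and $p\ii q$ respectively. If $f=\bar e$, the new label of $e$ is $p\ii g_eq\ii p$. The result has the same type and carries $H_i$. We have added length $|p|$, and removed $|p|-O(1)$ from each of two edge ends. This contradicts near minimality.
\end{proof}

Let $\ell_i$ be the least length of a label in $\Delta_i$. An element of the fundamental group of $\Delta_i$ which is not elliptic in the Bass--Serre tree is conjugate to a cyclically reduced loop with at least one edge. Repeat this loop periodically, and draw it in the Cayley graph of $G$ using a geodesic for each label and each vertex element. By Claim~\ref{claim:cancellation}, the result is an $\ell_i$-local $(1,K)$-quasigeodesic. For large $i$ it is therefore a quasigeodesic with uniform constants~\cite[Chapitre 3, Th\'eor\`eme 1.4]{CDP}. Its period has length at least $\ell_i$. So the images of non-elliptic elements have stable translation lengths tending uniformly to infinity.

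Conjugate the homomorphism defined by $\Delta_i$ so that its image is $H_i$, and lift a fixed finite generating set of $A$. For large $i$, the lifts and their pairwise products are elliptic. They therefore fix a common vertex~\cite[I.6.5]{serre}. The image of its stabilizer is a subgroup of $H_i$ of rank less than $r$ which contains $A$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
The last two assertions follow from the first and Lemma~\ref{lem:no-compression}. We induct on $r$, the case $r=0$ being trivial. Let $U=\bigcup_iH_i$. If some finitely generated $A\le U$ lies in no subgroup of $U$ of rank less than $r$, then Lemma~\ref{lem:finiteness} applies, since all but finitely many $H_i$ contain $A$.

Otherwise the countable group $U$ is the union of an ascending chain of subgroups of rank at most $r-1$. These subgroups are quasiconvex, so their chain stabilizes by induction. Thus $U$ is finitely generated, and the chain $H_i$ stabilizes too.
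\end{proof}

\section{Small cancellation groups}

Fix $r\ge3$ and put $m=r-1$. We use the alphabet consisting of $s,t,u$ and the \emph{markers} $a_1,\dots,a_m,c_1,\dots,c_m,e$. A \emph{rule} is a pair $(P,q)$, where $P$ is a set of markers and $q$ is a word. A directed graph with edges labelled by the alphabet \emph{obeys} $(P,q)$ if $q$ labels a closed path at every vertex that has a loop for each letter of $P$. Our rules are the following, with one rule for each listed word and $1\le i\le m$.
\[
\begin{array}{c|c|l}
&P&q\\ \hline
\text{(R1)}&\{a_1,\dots,a_m\}&c_i,\quad ueu\ii\\
\text{(R2)}&\{c_1,\dots,c_m\}&t^2c_it^{-2},\quad u^2,\quad ut^2u\ii t^{-2},\quad sts\ii t^{-2}\\
\text{(R3)}&\{c_1,\dots,c_m,e\}&usa_is\ii u\ii,\quad usu\ii s\ii
\end{array}
\]
In the spirit of Rips~\cite{rips}, we impose for each rule $(P,q)$ a relator $qw$, where $w$ is a reduced word of length $\ell$ in $P^{\pm1}$ depending on the rule. These relators are cyclically reduced and have length at most $\ell+6$. Fix $0<\lambda<1/6$ such that
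\begin{equation}\label{eq:lambda}
(2m+2)^{300m\lambda}(2m-3)<2m-1.
\end{equation}
Condition (3) below, and its use in Lemma~\ref{lem:low-rank}, are adapted from Arzhantseva and Ol'shanskii~\cite{AO}. They are unnecessary when $r=3$.

\begin{lemma}\label{lem:words}
For every sufficiently large multiple $\ell$ of $5$, the words $w$ can be chosen so that:
\begin{enumerate}
\item the relators satisfy $C'(\lambda)$ and are not proper powers;
\item every subword of $w$ of length $\ell/5$ involves every letter of $P$;
\item no such subword labels a path in a connected labelled graph with first Betti number at most $m-1$, valences at most $2m-2$, and at most $60m\lambda\ell$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the words independently and uniformly at random. For fixed $\epsilon>0$, the probability that some word of length at least $\epsilon\ell$ occurs twice among the words $w^{\pm1}$ decays exponentially in $\ell$. Since $|q|\le6$, taking $\epsilon<\lambda/3$ gives (1). Condition (2) also fails with exponentially small probability.

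For (3), we may replace the graph by the image of the path, which has at most two vertices of valence one. Up to a factor polynomial in $\ell$, there are at most $(2m+2)^{60m\lambda\ell}$ such graphs labelled by $P$. Up to another such factor, each has at most $(2m-3)^{\ell/5}$ reduced paths of length $\ell/5$. The subword of $w$ at a given position is uniformly distributed among at least $(2m-1)^{\ell/5}$ words. By \eqref{eq:lambda}, condition (3) fails with exponentially small probability.
\end{proof}

Fix such words with $\ell\ge60$, and let $G$ be the group so presented. It is torsion-free and hyperbolic. From now on, relators include their inverses and cyclic permutations. A subword of a relator $\rho$ is \emph{long} if its length exceeds $(1-3\lambda)|\rho|$. A long subword contains a subword of the corresponding $w^{\pm1}$ of length $\ell/5$. A reduced word is \emph{taut} if it contains no long subword of a relator.

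\begin{fact}\label{fact:taut}
A non-empty taut word is non-trivial in $G$. In the Cayley graph, a geodesic lies in a uniformly bounded neighborhood of any path with taut label and the same endpoints.
\end{fact}

The first statement is Greendlinger's lemma~\cite[Theorem V.4.4]{LS}. For the second, a reduced disc diagram is a single cell or a ladder, or has at least three spurs or shells~\cite[Theorem 9.4]{MW}, and the outer path of a shell is a long subword. In a diagram between a taut word and a geodesic, every spur or outer path of a shell must contain one of the two common endpoints in its interior. So the diagram is a single cell or a ladder from one endpoint to the other, and each of its cells meets both sides.

For a vertex $x$ of a connected labelled graph $X$, let $H(X,x)\le G$ be the group of labels of closed paths at $x$. If $X$ is finite and each element of $H(X,x)$ is represented by a closed path at $x$ with taut label, then $H(X,x)$ is quasiconvex by Fact~\ref{fact:taut}. As usual, $X$ is \emph{folded} if each vertex has at most one incoming and one outgoing edge with any given label.

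\begin{lemma}\label{lem:low-rank}
Every subgroup $J\le G$ of rank at most $m-1$ is quasiconvex.
\end{lemma}

\begin{proof}
Assume $J\ne1$. Among connected labelled graphs $X$ with first Betti number at most $m-1$ and $H(X,x)$ conjugate to $J$, choose one with the fewest edges. It is folded and has no vertex of valence one. So its valences are at most $2m-2$, and it is a union of at most $3m$ arcs with disjoint interiors whose interior vertices have valence two. It suffices to show that no path $\pi$ in $X$ reads a long subword of a relator $\rho$.

Cut such a path at the endpoints of arcs into segments $\pi_1,\dots,\pi_k$. If $k>1$, each segment contains an end of its arc. Suppose that $|\pi_i|>5\lambda|\rho|$ for some $i$. The overlap of $\pi_i$ with another $\pi_j$ is an initial or terminal segment of $\pi_i$. It is labelled by a piece, so it is shorter than $\lambda|\rho|$. Hence $\pi_i$ has a middle segment longer than $3\lambda|\rho|$ which $\pi$ traverses only once. Join the ends of $\pi$ by a new arc reading the rest of $\rho$, identifying the ends if this word is empty, and then delete the middle segment. This preserves connectedness and the conjugacy class of the subgroup, does not increase the Betti number, and reduces the number of edges. This contradicts the choice of $X$.

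Thus every $|\pi_i|\le5\lambda|\rho|$, and $\pi$ covers at most $10\lambda|\rho|$ edges of each arc. Its image has at most $30m\lambda|\rho|\le60m\lambda\ell$ edges, contrary to Lemma~\ref{lem:words}(3).
\end{proof}

\begin{lemma}\label{lem:obey}
Let $X$ be a finite connected folded graph which obeys all the rules, and in which markers label only loops. Then $H(X,x)$ is quasiconvex, and every path from $x$ whose label lies in $H(X,x)$ is closed.
\end{lemma}

\begin{proof}
Suppose a path $\pi$ reads a long subword of a relator coming from the rule $(P,q)$. By Lemma~\ref{lem:words}(2), part of $\pi$ reads a subword of $w^{\pm1}$ involving every letter of $P$. This part stays at a single vertex, which therefore has a loop for each letter of $P$. Both $w$ and $q$ label closed paths at that vertex. Since $X$ is folded, $\pi$ is part of a closed path reading the whole relator, and it can be replaced by the shorter complementary path.

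So a shortest path with given endpoints and given value in $G$ has taut label, which proves quasiconvexity. If a path from $x$ to $y$ has label in $H(X,x)$, then some path from $x$ to $y$ has trivial value in $G$. A shortest such path is empty by Fact~\ref{fact:taut}, so $x=y$.
\end{proof}

For $n\ge1$, let $X_n$ have vertices $(j,x)$, where $0\le j\le n$ and $x\in\bbZ/2^j$, and the following edges:
\begin{itemize}
\item a $t$-edge from every $(j,x)$ to $(j,x+1)$;
\item for $j\ge1$ and $x$ even, all $c_i$-loops at $(j,x)$, an $s$-edge from $(j,x)$ to $(j-1,x/2)$, and a single $u$-edge in each direction between $(j,x)$ and $(j,x+2^{j-1})$;
\item for $j\ge1$, all $a_i$-loops at $(j,0)$ and an $e$-loop at $(j,2^{j-1})$.
\end{itemize}
The graph $X_n$ is connected and folded, and it is a subgraph of $X_{n+1}$. The rules (R1) apply at $(j,0)$ for $j\ge1$, and the rules (R2) apply at $(j,x)$ for $j\ge1$ and $x$ even. Both hold by inspection. The rules (R3) apply at $(j,2^{j-1})$ only when $2^{j-1}$ is even, that is, when $j\ge2$. From this vertex both $us$ and $su$ lead to $(j-1,0)$, which has all $a_i$-loops. Hence $X_n$ obeys every rule.

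\begin{lemma}\label{lem:generation}
For $n\ge2$ we have $H(X_n,(n,0))=\gen{a_1,\dots,a_m,\,t^{2^{n-1}}u}$.
\end{lemma}

\begin{proof}
The listed elements label closed paths at $(n,0)$. Let $K$ be the group they generate, and let $Y$ be the Schreier graph of the right action of $G$ on $K\backslash G$. A coset fixed by all letters of $P$ is fixed by $w$, and hence by $q$. So $Y$ obeys the rules. It suffices to find a label-preserving map $X_n\to Y$ sending $(n,0)$ to the coset $K$.

We prove the following by induction on $j\ge1$, writing $k=2^{j-1}$. \emph{Let $z$ be a vertex of $Y$ fixed by every $a_i$ and by $t^ku$, and also by $t^2$ if $j=1$. Then some label-preserving map $X_j\to Y$ sends $(j,0)$ to $z$.}

By (R1), every $c_i$ fixes $z$, and $e$ fixes $zu$. Repeated use of (R2) shows that, for even $x\ge0$, the vertex $zt^x$ is fixed by every $c_i$ and by $u^2$, and that
\[ zt^xu=zut^x,\qquad zt^xs=zst^{x/2}. \]
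Since $zt^ku=z=zu^2$, we have $zt^k=zu$. If $j\ge2$, then $k$ is even and $zt^{2k}=zut^k=zt^ku=z$. If $j=1$, then $zt^{2k}=z$ by assumption. Put $z'=zs$, so that $z't^k=zt^{2k}s=z'$. The assignments $(j,x)\mapsto zt^x$ and $(j-1,x)\mapsto z't^x$ are thus well defined. They respect the $t$-edges and all edges meeting level $j$. This proves the case $j=1$.

If $j\ge2$, then $zu=zt^k$ is fixed by $e$ and every $c_i$, so (R3) applies there. It shows that every $a_i$ fixes $(zu)us=z'$, and that
\[ z'=(zu)su=zt^ksu=z't^{k/2}u. \]
The induction hypothesis for $z'$ supplies the rest of the map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasiconvex}]
Subgroups of $G$ of rank at most $r-2$ are quasiconvex by Lemma~\ref{lem:low-rank}. For $n\ge2$ let $H_n=H(X_n,(0,0))$. These groups form an ascending chain. They are quasiconvex by Lemma~\ref{lem:obey}, and they have rank at most $r$ by Lemma~\ref{lem:generation}.

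The element $g=s^{-(n+1)}t^{2^{n+1}}s^{n+1}$ lies in $H_{n+1}$. Attach to $X_n$, by its initial vertex at $(n,0)$, an arc reading $s\ii t^{2^{n+1}}s^{n+1}$. No $s$-edge of $X_n$ enters $(n,0)$, so the new graph satisfies the hypotheses of Lemma~\ref{lem:obey}. Its group at $(0,0)$ is still $H_n$. The path reading $g$ from $(0,0)$ is not closed, so $g\notin H_n$. Hence the chain is proper.

If infinitely many $H_n$ had rank at most $r-1$, the chain would stabilize by Theorem~\ref{thm:positive}. So a tail of the chain has constant rank $r$.
\end{proof}

\section{A right-angled Coxeter group}

In this section we find a properly conjugated free subgroup in a right-angled Coxeter group. We use Bestvina--Brady Morse theory~\cite{BB} and a system of states in the sense of Jankiewicz, Norin, and Wise~\cite{JNW}. Our system by itself treats up and down symmetrically, and would produce a normal subgroup. We break the symmetry by making certain edges horizontal.

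Triangulate the plane with vertex set $\bbZ^2$ and edges in the directions $(1,0)$, $(0,1)$, and $(1,1)$. Its quotient by the lattice generated by $(6,0)$ and $(4,8)$ is a flag triangulation $T$ of the torus with 48 vertices. In the quotient group, $(1,1)$ has order 24 and $(1,-1)$ has order 8. Number the vertices by $\bbZ/48$, giving $(k,k)$ the number $2k$ and $(k+1,k)$ the number $2k+1$. The neighbors of the vertex $i$ are then
\[ i\pm1,\quad i\pm2,\quad\text{and}\quad
\begin{cases} i+17,\ i+19&\text{if $i$ is even,}\\ i-17,\ i-19&\text{if $i$ is odd.}\end{cases} \]
Let $L$ be the full subcomplex obtained by deleting the vertices $0,2,3,5$, and let $V$ be its vertex set. Let $W$ be the right-angled Coxeter group generated by $V$, with adjacent vertices commuting.

\begin{theorem}\label{thm:coxeter}
There are a finitely generated free subgroup $F\le W$ and an element $\gamma\in W$ such that $F$ is a proper subgroup of $\gamma F\gamma\ii$.
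\end{theorem}

The \emph{residue} of a vertex is its number modulo 6, and its \emph{color} is its number modulo 3. Adjacent vertices have different colors. A \emph{state} is the full subcomplex of $L$ obtained by choosing one residue of each color. There are eight states: $\Se$ and $\So$, and for $j\in\bbZ/6$ the state $S_j$ with residues $j-1,j,j+1$. The vertices outside a state span the \emph{opposite} state.

\begin{lemma}\label{lem:states}
Every state is contractible.
\end{lemma}

\begin{proof}
The state $\Se$ is the path $4,6,\dots,46$, and $\So$ is the path $7,9,\dots,47,1$.

In $T$, the residues $j-1,j,j+1$ span a circular necklace of eight rhombi, permuted cyclically by $(1,-1)$. Consecutive rhombi meet at a tip of residue $j$. Each rhombus consists of two triangles sharing a diagonal with residues $j\pm1$. For $j=1$ or $4$, passing to $L$ deletes both ends of one diagonal. For the other values of $j$, it deletes one tip and one end of one diagonal. In each case the necklace is cut exactly once, and what remains is contractible.
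\end{proof}

We single out the vertices $p=7$ and $p'=16$. They have the same color, and their links in $L$ have the disjoint vertex sets
\[ \lk(p)\colon\ 6,8,9,36,38,\qquad\lk(p')\colon\ 14,15,17,18,33,35. \]
We will also need the tips and diagonals of $S_1$ in order:
\begin{equation}\label{eq:necklace}
\begin{gathered}
19,\ \{18,20\},\ 37,\ \{36,38\},\ 7,\ \{6,8\},\ 25,\ \{24,26\},\\
43,\ \{42,44\},\ 13,\ \{12,14\},\ 31,\ \{30,32\},\ 1.
\end{gathered}
\end{equation}

Let $X$ be the Davis complex of $W$~\cite{davis}. It is a simply connected cube complex with vertex set $W$. For each simplex $\sigma$ of $L$, it has a cube of \emph{type} $\sigma$ on each coset $g\gen{\sigma}$. Let $\alpha=(\alpha_v)_{v\in V}\colon W\to(\bbZ/2)^V$ be the abelianization. The group $\Gamma=\ker\alpha$ acts freely and cocompactly on $X$.

Assign states to the vertices of $X$ as follows. Put $S(1)=\So$, and obtain $S(gv)$ from $S(g)$ by switching the residue chosen for the color of $v$. The state $S(g)$ depends only on $\alpha(g)$. Call the edge from $g$ to $gv$ \emph{flat} if
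\[ v\in\{p,p'\}\quad\text{and}\quad\alpha_u(g)=0\ \text{ for all }u\notin\lk(v)\cup\{p,p'\}. \]
Give the edge from $g$ to $gv$ the increment $0$ if it is flat. Otherwise give it $+1$ if $v\in S(g)$ and $-1$ if $v\notin S(g)$.

Reversing an edge negates its increment, and opposite edges of a square have equal increments. So the increments come from a function $h\colon X\to\bbR$ which is affine on cubes and has $h(1)=0$. They depend only on $v$ and $\alpha(g)$, so $h(\gamma x)=h(\gamma)+h(x)$ for $\gamma\in\Gamma$. Since $p$ and $p'$ are not adjacent, each cube has at most one flat direction.

A \emph{plateau} is a component of the union of the vertices and flat edges of $X$. As $\lk(p)$ and $\lk(p')$ are disjoint, a vertex $g$ meets two flat edges exactly when $\alpha_u(g)=0$ for all $u\ne p,p'$. Its plateau is then the line $g\gen{p,p'}$, along which the states alternate between $\So$ and $S_4$. Every other plateau is a vertex or an edge.

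For a plateau $P$ at height $k$, let $U(P)$ be the union of the slices at height $k+\frac12$ of the cubes whose lowest face lies in $P$. Let $D(P)$ be the union of the slices at height $k-\frac12$ of the cubes whose highest face lies in $P$. Thus $U(P)$ has a copy of $S(g)$, with the flat directions at $g$ deleted, for each vertex $g\in P$. These copies are joined by a cylinder $(\lk(v)\cap S(g))\times[0,1]$ for each flat edge from $g$ to $gv$. The same description holds for $D(P)$, with opposite states.

\begin{lemma}\label{lem:links}
Every $U(P)$ is contractible. If $P$ is a vertex or an edge, then $D(P)$ is contractible. If $P$ is a line, then $D(P)$ has exactly two components, both contractible.
\end{lemma}

\begin{proof}
For a vertex this is Lemma~\ref{lem:states}. Suppose $P$ is an edge of type $v$, with states $S$ and $S'$ at its ends, where $v\in S$. Then $U(P)$ consists of $S-v$ and $S'$, joined by a cylinder on $\lk(v)\cap S$. Collapsing the contractible complex $S'$ to a point gives $S$. So $U(P)$ is contractible, and likewise $D(P)$.

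Suppose $P$ is a line. Then $U(P)$ is a bi-infinite row of alternating copies of $\So-p$ and $S_4-p'$. The complex $\So-p$ is contractible, because $p$ is an end of the path $\So$. Collapsing it shows that the part of $U(P)$ over each $p'$-edge is homotopy equivalent to $S_4$. Consecutive parts are joined by a single arc, since $\lk(p)\cap\So$ is the vertex $9$. Hence $U(P)$ is contractible.

Similarly, $D(P)$ is a row of alternating copies of $\Se-p'$ and $S_1-p$. Over a $p$-edge they are joined along the edges $\{6,8\}$ and $\{36,38\}$. Over a $p'$-edge they are joined along the vertices $14$ and $18$. By the description of $\Se$ and by \eqref{eq:necklace}, each of $\Se-p'$ and $S_1-p$ has two contractible components. In both complexes, one component contains $6,8,14$ and the other contains $18,36,38$. So $D(P)$ is the disjoint union of two contractible rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coxeter}]
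An ascending edge leaves every plateau, so $h$ is unbounded. Hence $h(\Gamma)=d\bbZ$ for some $d>0$. Let $N$ be the kernel of $h|_\Gamma$. For $t\in\bbZ+\frac12$, put $Z_t=h\ii(t)$ and $X_t=h\ii(-\infty,t]$. The group $N$ acts freely and cocompactly on $Z_t$.

\emph{Step 1: Morse theory.} Consider the slab between $Z_t$ and $Z_{t+1}$. For each cube meeting $Z_{t+1}$, push its intersection with the slab in from the top face, working in order of decreasing dimension as in \cite[\S2]{BB}. This deformation retracts the slab onto the union of $Z_t$ and the mapping cylinders of the projections $D(P)\to P$, where $P$ ranges over the plateaus at height $t+\frac12$.

The same argument upside down retracts the slab onto the union of $Z_{t+1}$ and the mapping cylinders of $U(P)\to P$. These maps are homotopy equivalences by Lemma~\ref{lem:links}, so each slab deformation retracts to its top level. It follows that every inclusion $Z_t\subset X_t$ is a homotopy equivalence.

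Up to homotopy, $X_{t+1}$ is a graph of spaces. Its vertex spaces are the components of $X_t$ and the plateaus at height $t+\frac12$, and its edge spaces are the components of the $D(P)$. The edge spaces are contractible, so each component of $X_t$ is $\pi_1$-injective in $X_{t+1}$, and hence in $X$. Thus all components of all $X_t$ are simply connected. In particular, the underlying graph is a forest. The plateau through the identity is a line, so Lemma~\ref{lem:links} shows that $X_{-1/2}$ is disconnected.

\emph{Step 2: $N$ is transitive on the components of $X_t$.} The set of $N$-orbits of components of $X_t$ is finite, since this is true of $Z_t$. Its size is $d$-periodic in $t$. It surjects onto the corresponding set for $X_{t+1}$, because no $D(P)$ is empty. These surjections are therefore bijections. As $X$ is connected, there is only one orbit.

\emph{Step 3: $Z_t/N$ collapses to a finite graph.} Every non-empty proper set of triangles of $T$ has an edge lying in exactly one of them. So we can order the triangles of $L$ as $\tau_1,\tau_2,\dots$ in such a way that each $\tau_i$ has an edge $\epsilon_i$ lying in no later triangle.

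The 2-cells of $Z_t$ are slices of 3-cubes. A cube of type $\tau_i$ has two faces of type $\epsilon_i$. Their images under $h$ are intervals of length at least one which differ by a shift of at most one. So if the cube meets $Z_t$, then one of these two faces does. That face lies in no other cube of type $\tau_j$ with $j\ge i$. We may therefore collapse the 2-cells of $Z_t$ through free sides, $N$-equivariantly, in order of type.

\emph{Step 4: Conclusion.} Let $C$ be a component of $X_{-1/2}$, and let $F$ be its stabilizer in $N$. By Steps 1 and 2, $F\cong\pi_1(Z_{-1/2}/N)$ and $F\ne N$. By Step 3, $F$ is free of finite rank.

By Step 2, the component of $X_{d-1/2}$ containing $C$ is $\gamma C$ for some $\gamma\in\Gamma$ with $h(\gamma)=d$. Hence $F\le\gamma F\gamma\ii$. The sets $C\subset\gamma C\subset\gamma^2C\subset\cdots$ exhaust $X$, so the groups $\gamma^jF\gamma^{-j}$ exhaust $N$. Since $F\ne N$, we conclude that $F\ne\gamma F\gamma\ii$.
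\end{proof}

\section{Hyperbolic manifold groups}

It remains to embed $W$ in a cocompact lattice. We use the hyperboloid model of $\bbH^n$, and the following part of the theory of reflection groups~\cite[\S\S1--2]{vinberg}.

\begin{fact}\label{fact:reflection}
Let $C\subset\bbH^n$ be a convex polyhedron with non-empty interior and a locally finite family of walls, any two of which are orthogonal or disjoint. Then the reflections in the walls generate a discrete group with fundamental domain $C$. This group is the right-angled Coxeter group in which orthogonal walls give the commuting pairs of generators.
\end{fact}

Let $\mathbb K=\bbQ(\sqrt2)$. Give $\bbR^{n+1}$ the bilinear form $\langle\cdot,\cdot\rangle$ associated to
\[ x_1^2+\dots+x_n^2-\sqrt2\,x_0^2. \]
A reflection group in $\bbH^4$ whose nerve is a torus was found by Douba, Lee, Marquis, and Ruffoni~\cite{DLMR}. We need our particular torus, and we need walls defined over $\mathbb K$.

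\begin{lemma}\label{lem:vectors}
There are a point $o\in\bbH^4$ and spacelike vectors $\xi_v\in\mathbb K^5$, for $v\in V$, with $\langle o,\xi_v\rangle<0$, such that for distinct $u,v\in V$:
\begin{enumerate}
\item $\langle\xi_u,\xi_v\rangle=0$ if $u$ and $v$ are adjacent;
\item $\langle\xi_u,\xi_v\rangle<-\sqrt{\langle\xi_u,\xi_u\rangle\langle\xi_v,\xi_v\rangle}$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find real vectors for all of $T$. Identify our Lorentzian space isometrically with $\bbC\times\bbC\times\bbR$, with the form $|z_1|^2+|z_2|^2-z_0^2$, and let $o=(0,0,1)$. Put $b=(\sqrt3-1)(2+\sqrt2)$, so that $b>2$ and $b(1-\cos45^\circ)=\sqrt3-1$. To the vertex $v=(x,y)$ assign
\[ \theta=(2x-y)\,30^\circ,\qquad\varphi=y\cdot45^\circ,\qquad
\nu_v=\bigl(\sqrt2\,e^{i\theta},\ \sqrt b\,e^{i\varphi},\ \sqrt{b+1}\bigr). \]
This is a well-defined unit vector with $\langle o,\nu_v\rangle<0$. Two vertices whose angles differ by $(\Delta\theta,\Delta\varphi)$ have inner product
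\[ 2\cos\Delta\theta-1-b(1-\cos\Delta\varphi). \]
The edges of $T$ correspond to $(\pm60^\circ,0)$ and $(\pm30^\circ,\pm45^\circ)$, where this expression vanishes. For other pairs of distinct vertices, it is at most $-2$ when $\Delta\varphi=0$, at most $-\sqrt3$ when $\Delta\varphi=\pm45^\circ$, and at most $1-b<-1$ otherwise. So the $\nu_v$ satisfy (1) and (2).

All conditions except (1) are open. Call a family of vectors, indexed by some vertices of $T$, \emph{approximable} if it is a limit of families in $\mathbb K^5$ satisfying (1). It suffices to show that the $\nu_v$ with $v\ne(0,0),(1,1)$ form an approximable family.

We add vertices one at a time. An approximable family remains approximable when we add a vector orthogonal to those of its earlier neighbors, provided the latter are linearly independent. Indeed, the orthogonal complements of their approximations converge to their orthogonal complement, and $\mathbb K$-points are dense in each. Any three of the $\nu_v$ are independent, being distinct points of a sphere in the affine hyperplane $z_0=\sqrt{b+1}$.

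First add the rows $y=2,3,\dots,7$ in turn, taking the six vertices of each row in cyclic order. Every vertex has at most three earlier neighbors, except for the last vertex $v$ of a row $y\ge3$, which has four. Let $u$ be the vertex just before $v$. The vectors of rows $y-1$ and $y$ span a four-dimensional Lorentzian subspace; let $\eta$ be a unit normal to it. Replace $\nu_u$ by $\nu_u+\epsilon\eta$ with $\epsilon\ne0$. This preserves all orthogonality relations required so far, including the one with $\nu_v$, and it makes the four earlier neighbors of $v$ independent. So the modified family, up to and including $v$, is approximable. Letting $\epsilon\to0$ gives the same for the original family.

The ten remaining vertices lie in rows $0$ and $1$ and have $\theta=60^\circ,90^\circ,\dots,330^\circ$. Add them in this order. Up to changing the sign of $\Delta\varphi$, the earlier neighbors of each are among the relative positions
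\[ (30^\circ,45^\circ),\quad(-30^\circ,45^\circ),\quad(-30^\circ,-45^\circ),\quad(-60^\circ,0). \]
Rotate so that the new vertex has $\theta=\varphi=0$. The differences of the first three vectors then span the imaginary axes of $z_1$ and $z_2$, while the fourth vector differs from them in the real part of $z_2$. So the four are affinely independent in the hyperplane $z_0=\sqrt{b+1}$, and hence linearly independent.
\end{proof}

The reflections in these vectors need not be integral. To place them in a lattice we cut an arithmetic manifold along rational hyperplanes and reflect, as in the constructions of manifolds with short systole by Agol~\cite{agol-systole} and Belolipetsky and Thomson~\cite{BT}.

\begin{lemma}\label{lem:lattice}
For every $n\ge4$, the group $W$ embeds in a cocompact lattice of $\Isom(\bbH^n)$.
\end{lemma}

\begin{proof}
Scale the $\xi_v$ by positive integers so that their entries lie in $\mathcal O=\bbZ[\sqrt2]$, and extend them by zeros to $\bbR^{n+1}$. Let $\Pi_v\subset\bbH^n$ be the hyperplane orthogonal to $\xi_v$, and let $o_v$ be its nearest point to $o$. The point $o_v$ is a positive linear combination of $o$ and $\xi_v$, so $\langle o_v,\xi_u\rangle<0$ for $u\ne v$. Thus the segment $[o,o_v]$ meets no other $\Pi_u$. By Fact~\ref{fact:reflection}, the reflections in the $\Pi_v$ generate a copy of $W$.

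The isometries of $\bbH^n$ with entries in $\mathcal O$ form a cocompact lattice $A$~\cite{BHC}. Let $A(m)$ be its principal congruence subgroup of integer level $m$. Write $\sigma$ for Galois conjugation in $\mathbb K$. The conjugate form is positive definite, so the vectors $(\gamma\xi_v)^\sigma$ with $\gamma\in A$ are bounded. Consequently, only finitely many of the vectors $\gamma\xi_v$ define hyperplanes meeting a given compact set. The family
\[ \mathcal H=\{\gamma\Pi_v:\gamma\in A(m),\ v\in V\} \]
is therefore locally finite. Fix a closed ball about $o$ containing every $o_v$ in its interior. Since $\gamma\xi_v\equiv\xi_v\pmod m$ for $\gamma\in A(m)$, for large $m$ the only members of $\mathcal H$ meeting this ball are the $\Pi_v$.

We claim that, for large $m$, distinct members of $\mathcal H$ are orthogonal or disjoint. For $\gamma\in A(m)$ and $u,v\in V$, put
\[ z=\langle\gamma\xi_u,\xi_v\rangle-\langle\xi_u,\xi_v\rangle\in m\mathcal O. \]
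We have $|z^\sigma|\le B$ for a constant $B$ independent of $\gamma$ and $m$. If $z\ne0$, then $|zz^\sigma|\ge m^2$, so $|z|\ge m^2/B$. For large $m$ this forces $\gamma\Pi_u$ and $\Pi_v$ to be disjoint. If $z=0$ and $u\ne v$, they are orthogonal or disjoint by Lemma~\ref{lem:vectors}. If $z=0$ and $u=v$, then $\gamma\xi_v-\xi_v$ is isotropic. It is then zero, because the conjugate form is definite. This proves the claim.

Let $C$ be the closure of the component of $\bbH^n-\bigcup\mathcal H$ containing $o$. Every $\Pi_v$ is a wall of $C$. By Fact~\ref{fact:reflection}, the reflections in the walls of $C$ generate a discrete group $R\ge W$ with fundamental domain $C$. Let $\Sigma$ be the stabilizer of $C$ in $A(m)$. It normalizes $R$. It acts cocompactly on $C$, since $A(m)$ is cocompact and a compact set meets only finitely many complementary components of $\mathcal H$. The tiling by $R$-translates of $C$ is locally finite and $\Sigma$ is discrete, so $R\Sigma$ is discrete and cocompact.
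\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Let $\Delta\ge W$ be the lattice of Lemma~\ref{lem:lattice}. By Selberg's lemma it has a torsion-free normal subgroup $\Delta_0$ of finite index, and $M=\bbH^n/\Delta_0$ is a closed hyperbolic manifold. Take $F$ and $\gamma$ from Theorem~\ref{thm:coxeter}. The group $F_0=F\cap\Delta_0$ is free of finite rank, and $F_0\le\gamma F_0\gamma\ii$.

If equality held, $F_0$ would be the intersection of $\Delta_0$ with $\bigcup_{j\ge0}\gamma^jF\gamma^{-j}$. This union would then be finitely generated, which is impossible for the union of a proper ascending chain. So the inclusion is proper. The theorem follows by taking the subgroup $F_0$ and a positive power $g$ of $\gamma$ lying in $\Delta_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agol-tame} I. Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.

\bibitem{agol-systole} I. Agol, \emph{Systoles of hyperbolic 4-manifolds}, arXiv:math/0612290.

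\bibitem{AO} G. N. Arzhantseva and A. Yu. Ol'shanskii, \emph{Generality of the class of groups in which subgroups with a lesser number of generators are free}, Mat. Zametki \textbf{59} (1996), 489--496.

\bibitem{BT} M. V. Belolipetsky and S. A. Thomson, \emph{Systoles of hyperbolic manifolds}, Algebr. Geom. Topol. \textbf{11} (2011), 1455--1469.

\bibitem{BHKLM} E. A. Bering IV, J. Heikamp, J. Kohav, N. Lazarovich, and Z. Munro, \emph{Ascending chains in 3-manifold and (relatively) hyperbolic groups}, arXiv:2603.27447.

\bibitem{BL} E. A. Bering IV and N. Lazarovich, \emph{Ascending chains of free subgroups in closed hyperbolic and graph 3-manifold groups}, arXiv:2111.11777.

\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{BHC} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

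\bibitem{CG} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. \textbf{19} (2006), 385--446.

\bibitem{canary} R. D. Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology \textbf{35} (1996), 751--778.

\bibitem{CDP} M. Coornaert, T. Delzant, and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{davis} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{delzant} T. Delzant, \emph{Sous-groupes \`a deux g\'en\'erateurs des groupes hyperboliques}, Group theory from a geometrical viewpoint, World Scientific, 1991, 177--189.

\bibitem{DLMR} S. Douba, G.-S. Lee, L. Marquis, and L. Ruffoni, \emph{Convex cocompact groups in real hyperbolic spaces with limit set a Pontryagin sphere}, arXiv:2502.09470.

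\bibitem{GMRS} R. Gitik, M. Mitra, E. Rips, and M. Sageev, \emph{Widths of subgroups}, Trans. Amer. Math. Soc. \textbf{350} (1998), 321--329.

\bibitem{higman} G. Higman, \emph{A finitely related group with an isomorphic proper factor group}, J. London Math. Soc. \textbf{26} (1951), 59--61.

\bibitem{JNW} K. Jankiewicz, S. Norin, and D. T. Wise, \emph{Virtually fibering right-angled Coxeter groups}, J. Inst. Math. Jussieu \textbf{20} (2021), 957--987.

\bibitem{kapovich} I. Kapovich, \emph{Ascending chain condition in generic groups}, arXiv:2306.06706.

\bibitem{KW} I. Kapovich and R. Weidmann, \emph{Freely indecomposable groups acting on hyperbolic spaces}, Internat. J. Algebra Comput. \textbf{14} (2004), 115--171.

\bibitem{KL} J. Kohav and N. Lazarovich, \emph{Ascending chains of free quasiconvex subgroups}, arXiv:2405.13534.

\bibitem{LM} N. Lazarovich and Z. Munro, \emph{On intersections of locally quasiconvex subgroups}, arXiv:2608.15747.

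\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{MW} J. P. McCammond and D. T. Wise, \emph{Fans and ladders in small cancellation theory}, Proc. London Math. Soc. (3) \textbf{84} (2002), 599--644.

\bibitem{OP} K. Ohshika and L. Potyagailo, \emph{Self-embeddings of Kleinian groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{31} (1998), 329--343.

\bibitem{proper} \emph{A real hyperbolic convex cocompact group with a free subgroup without Cannon--Thurston map and another free subgroup with proper conjugation}, preprint, arXiv:2612.12693.

\bibitem{rips} E. Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. \textbf{14} (1982), 45--47.

\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{shusterman} M. Shusterman, \emph{Ascending chains of finitely generated subgroups}, J. Algebra \textbf{471} (2017), 240--250.

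\bibitem{takahasi} M. Takahasi, \emph{Note on chain conditions in free groups}, Osaka Math. J. \textbf{3} (1951), 221--225.

\bibitem{vinberg} \`E. B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys \textbf{40} (1985), no. 1, 31--75.

\bibitem{WW} R. Weidmann and T. Weller, \emph{Foldings in relatively hyperbolic groups}, arXiv:2403.17686.

\end{thebibliography}

\end{document}
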